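\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\mob}{\operatorname{mob}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{A complete classification of convolutive eta-products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews, Lewis, and Lovejoy showed in 2002 that the even-indexed coefficients of a certain partition generating function are the coefficients of its square. More generally, Chern, Eichhorn, Fu, and Sellers call a series $\sum a_nq^n$ \emph{$m$-convolutive} if
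$$\sum_{n\ge0}a_{mn}q^n=\Big(\sum_{n\ge0}a_nq^n\Big)^m.$$
Their searches produced seven primitive eta-products with this property for $m=2$ and fourteen for $m=3$, and they asked whether there are infinitely many. We prove that \textit{these twenty-one are the only primitive convolutive eta-products}, with no restriction on $m$, the level, or the weight. In particular, there is none for any $m\ge4$. The proof compares the first two terms of the expansions at the cusps and averages the resulting inequalities. It requires no computer search.
\end{abstract}

\maketitle

\section{Introduction}

In their 2002 study of partitions with designated summands, Andrews, Lewis, and Lovejoy \cite{ALL} found a sequence whose even-indexed terms form its own convolution square. Let $PDO(n)$ count the partitions of $n$ into odd parts in which one part of each size is marked. For $n=0,1,\ldots,8$ its values are
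$$1,\quad 1,\quad 2,\quad 4,\quad 5,\quad 8,\quad 12,\quad 16,\quad 22,$$
and every second value reappears in
$$(1+q+2q^2+4q^3+5q^4+\cdots)^2=1+2q+5q^2+12q^3+22q^4+\cdots.$$
By \cite[eq.~(1.6) and Theorem~21]{ALL}, this pattern persists, and the generating function is $f_4f_6^2/(f_1f_3f_{12})$, where
$$E(q):=\prod_{n\ge1}(1-q^n),\qquad f_d:=E(q^d).$$

Chern, Eichhorn, Fu, and Sellers \cite{CEFS1} began a systematic study of such identities. For $m\ge2$, let $U_m(\sum a_nq^n):=\sum a_{mn}q^n$. A power series $F$ is \emph{$m$-convolutive} if
$$U_m(F)=F^m.$$
An \emph{eta-product} is a finite product $F=\prod_df_d^{r_d}$ with $r_d\in\mathbb Z$. The $d$ with $r_d\ne0$ are its \emph{indices}, and $F$ is \emph{primitive} if its indices have greatest common divisor $1$.

A search of the OEIS for $m\le6$ in \cite{CEFS1} gave convolutive eta-products only for $m=2$ and $m=3$, and a direct search in \cite{CEFS2} gave more examples for these two values. Together, the two papers prove that
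\begin{equation}\label{list2}
\frac{f_2^6}{f_1^4f_4^2},\quad
\frac{f_2^3f_3}{f_1^3f_6},\quad
\frac{f_2f_4^2}{f_1^2f_8},\quad
\frac{f_4f_6^2}{f_1f_3f_{12}},\quad
\frac{f_1f_2f_6}{f_3^3},\quad
\frac{f_2f_3f_6}{f_1^2f_9},\quad
\frac{f_6f_{10}}{f_1f_{15}}
\end{equation}
are $2$-convolutive, and that
\begin{equation}\label{list3}
\frac{f_2f_3^2}{f_1^2f_6},\quad
\frac{f_1f_3}{f_2^2},\quad
\frac{f_3f_4^2}{f_1f_2f_8},\quad
\frac{f_2^4f_3}{f_1^3f_4^2},\quad
\frac{f_5f_6}{f_1f_{10}},\quad
\frac{f_2^2f_6}{f_1^2f_8},\quad
\frac{f_2^7f_6}{f_1^4f_4^4}
\end{equation}
are $3$-convolutive. The images of \eqref{list3} under $q\mapsto-q$ are also $3$-convolutive, and they are eta-products because
\begin{equation}\label{minus}
E(-q)=\frac{E(q^2)^3}{E(q)E(q^4)}.
\end{equation}
Parametric refinements of these identities appear in \cite{FS,CEFS2}, and bijective proofs of several of them in \cite{CEFS1,CEFS3}.

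It was left open in \cite[Sect.~6]{CEFS2} whether the primitive $2$- and $3$-convolutive eta-products are finite in number. We answer this question and treat all $m$ at the same time.

\begin{theorem}\label{main}
Let $m\ge2$. An eta-product $F\ne1$ is $m$-convolutive if and only if $F(q)=F_0(q^d)$ with $\gcd(d,m)=1$, where either
\begin{itemize}
\item $m=2$ and $F_0(q)$ is listed in \eqref{list2}, or
\item $m=3$ and $F_0(q)$ or $F_0(-q)$ is listed in \eqref{list3}.
\end{itemize}
\end{theorem}

\begin{corollary}
The number of primitive $m$-convolutive eta-products is $7$ for $m=2$, is $14$ for $m=3$, and is $0$ for every $m\ge4$.
\end{corollary}

The ``if'' part of Theorem \ref{main} is the result of \cite{CEFS1,CEFS2} quoted above, since $U_m$ commutes with $q\mapsto q^d$ when $\gcd(d,m)=1$. We use it freely. Our contribution is the converse, where the difficulty is that neither the indices nor their number is bounded in advance. The main tool is the \emph{gap} of an eta-product at a cusp, meaning the distance between the first two exponents of its expansion there. Convolutivity forces certain gaps to be large on average, whereas two indices that are far apart multiplicatively make the average gap small.

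In Sect.~\ref{sec:exp} we compute the gaps, and in Sect.~\ref{sec:mean} we bound their mean values. Sect.~\ref{sec:general} rules out $m\ge4$ and derives the gap inequality. The cases $m=2$ and $m=3$ are completed in Sects.~\ref{sec:two} and \ref{sec:three}, and Sect.~\ref{sec:end} contains two closing comments.

\section{Modular expansions}\label{sec:exp}

\subsection{Leading terms}

For positive integers $c,d$, put $P(d,c):=\gcd(c,d)^2/d$. To $F=\prod f_d^{r_d}$ we attach
\begin{align*}
w(F)&:=\sum_dr_d, & A_F(c)&:=\sum_dr_dP(d,c),\\
S(F)&:=\sum_ddr_d, & L_F(c)&:=\prod_d\Big(\frac{\gcd(c,d)}{d}\Big)^{r_d/2}.
\end{align*}
Note that $A_F(c)=S(F)$ when every index divides $c$. With $q=e^{2\pi i\tau}$, the function
$$\widehat F(\tau):=q^{S(F)/24}F(q)=\prod_d\eta(d\tau)^{r_d}$$
is modular of weight $w(F)/2$. Up to a positive factor, $A_F(c)$ is its order at the cusps with denominator $c$ \cite{Lig}; see also \cite[Chap.~2]{Koh}. If $A_F$ vanishes identically, then $\widehat F$ has no zeros or poles, and so $F=1$.

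Let $x$ be a rational number with denominator $c$. The transformation law of $\eta$ gives, for some $\delta>0$ and as $y\to0^+$,
\begin{equation}\label{asymp}
\big|F(e^{2\pi i(x+iy)})\big|=\frac{L_F(c)\,e^{\pi S(F)y/12}}{(cy)^{w(F)/2}}\exp\Big(-\frac{\pi A_F(c)}{12c^2y}\Big)\big(1+O(e^{-\delta/y})\big).
\end{equation}

At $x=1/c$ we need the whole expansion. Write $\tau=\tau'/(c\tau'+1)$ and $z^\alpha:=e^{2\pi i\alpha\tau'}$, so that $|z|=e^{-2\pi/(c^2y)}$ when $\tau=1/c+iy$. Given $d$, let $g=\gcd(c,d)$ and choose integers $b,b'$ with $bc+b'd=g$. The factorization
$$\mat d0c1=\mat{d/g}{-b}{c/g}{b'}\mat gb0{d/g}$$
yields
\begin{equation}\label{expansion}
\widehat F(\tau)=\epsilon L_F(c)(c\tau'+1)^{w(F)/2}z^{A_F(c)/24}\prod_dE\big(\zeta_dz^{P(d,c)}\big)^{r_d}.
\end{equation}
Here $\epsilon$ is a root of unity, and $\zeta_d:=e^{2\pi ibg/d}$ has order exactly $d/g$.

\subsection{Gaps}

For $F\ne1$, the \emph{gap} $\mu_F(c)$ is the least positive exponent of $z$ in the expansion of the last product in \eqref{expansion}. Several indices may share the same value of $P(d,c)$, so we must control cancellation.

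Let $v_\ell$ denote the $\ell$-adic valuation. For odd $n$, put
$$F_{[n]}:=\prod_{i\ge0}f_{2^in}^{\,r_{2^in}}.$$
The factors $F_{[n]}\ne1$ will be called the \emph{strings} of $F$.

\begin{lemma}\label{gap}
The gap $\mu_F(c)$ is the least of the gaps of the strings of $F$. The gap of a string is the minimum of $P(d,c)$ over its indices $d$, with one possible exception. If its least and greatest indices are $d_0$ and $4d_0$, and $v_2(c)=v_2(d_0)+1$, then the gap is this minimum multiplied by
$$\begin{cases}
1,&\text{if }r_{d_0}\ne r_{4d_0},\\
2,&\text{if }r_{d_0}=r_{4d_0}\text{ and }r_{2d_0}\ne-3r_{4d_0},\\
4,&\text{if the string is a power of }E(-q^{d_0}).
\end{cases}$$
\end{lemma}

\begin{proof}
We use the standard fact that roots of unity of distinct orders, none congruent to $2$ modulo $4$, are linearly independent over $\mathbb Q$. To see this, let $n$ be the largest order occurring in a relation, and let $\chi$ be a primitive character modulo $n$. Let $\sigma_k$ run over the automorphisms $\zeta\mapsto\zeta^k$ of a cyclotomic field containing all the roots. The operator $\sum_k\overline\chi(k)\sigma_k$ kills the roots of smaller order, and it sends the root of order $n$ to a nonzero multiple of a Gauss sum. This is a contradiction.

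The order of $\zeta_d$ is $2$ modulo $4$ exactly when $v_2(d)=v_2(c)+1$. For such $d$, put $Z=-\zeta_dz^{P(d,c)}$. By the definition of $\zeta_d$, the arguments of $E$ in \eqref{expansion} belonging to $d/4$, $d/2$, $d$ are $Z$, $Z^2$, $-Z$, respectively. If $c$ is odd, the first is absent and we set $r_{d/4}=0$. By \eqref{minus}, these factors combine into
\begin{equation}\label{elim}
E(Z)^{r_{d/4}-r_d}E(Z^2)^{r_{d/2}+3r_d}E(Z^4)^{-r_d}.
\end{equation}
After this replacement, all factors have the form $E(\zeta z^\alpha)^s$, where the order of $\zeta$ is not $2$ modulo $4$.

Two factors with the same $\alpha$ now have roots of different orders. Indeed, the odd part of $\alpha\cdot\operatorname{ord}(\zeta)^2$ is $n$ for every factor from $F_{[n]}$. Within one string, at most two factors share a value of $\alpha$, and then one order is odd and the other is divisible by $4$. By linear independence, the gap is the least $\alpha$ that occurs with $s\ne0$. This proves the first assertion.

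Within a string, $P(d,c)$ is proportional to $2^{-|v_2(d)-v_2(c)|}$. If some index has $|v_2(d)-v_2(c)|\ge2$, the replacement does not affect the least $\alpha$. Otherwise the whole string is given by \eqref{elim}, from which the remaining assertions can be read off.
\end{proof}

Two consequences will be used often. The gap of $F_{[n]}$ is $P(n,c)$ times a function of $v_2(c)$. Also, if $3\nmid c$ and $s\ne0$, the gap of $F(q^{3^k})^s$ is $3^{-k}\mu_F(c)$.

\section{Mean values over the cusps}\label{sec:mean}

Fix a sufficiently divisible integer $N$. Let $c$ be a random divisor of $N$ whose valuations are independent, with
$$\Pr\big(v_\ell(c)\ge j\big)=\frac{\ell^{1-j}}{\ell+1}\qquad(1\le j\le v_\ell(N)).$$
This amounts to weighting the cusps of $\Gamma_0(N)$ by their widths. We denote mean values by $\mean{\,\cdot\,}$. Summing geometric series, one prime at a time, gives $\mean{P(d,c)}=1$, and hence the valence formula
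\begin{equation}\label{valence}
\mean{A_F}=w(F).
\end{equation}
The same computation gives, with $i=v_\ell(d)$,
\begin{equation}\label{tails}
\begin{aligned}
\mean{P(d,c)\one_{v_\ell(c)\ge k}}&=\frac{\ell^{i+1-k}}{\ell+1}&&(k>i),\\
\mean{P(d,c)\one_{v_\ell(c)<k}}&=\frac{\ell^{k-i}}{\ell+1}&&(1\le k\le i).
\end{aligned}
\end{equation}
Suppose that $v_\ell(d')-v_\ell(d)=j\ge1$. Bound the minimum below by $P(d,c)$ when $v_\ell(c)\ge k$ and by $P(d',c)$ otherwise. Taking $k=i+1$ if $j\le2$ and $k=i+2$ if $j\ge3$, we obtain
\begin{equation}\label{overlap}
\big\langle\min\{P(d,c),P(d',c)\}\big\rangle\le
\begin{cases}
2/(\ell+1),&j=1,\\
1/\ell,&j=2,\\
2/(\ell^2+\ell),&j\ge3.
\end{cases}
\end{equation}

\begin{lemma}\label{meangap}
Let $F\ne1$ be an eta-product.
\begin{enumerate}
\item[(a)] We have $\mean{\mu_F}\le1$, with equality only if $F$ is a power of some $E(\pm q^d)$.
\item[(b)] If no index is divisible by $3$ and $\mean{\mu_F}>1/3$, then all indices lie in a set $\{d,2d,4d\}$.
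\item[(c)] Suppose that all indices are odd. Let $d\ne d'$ be two of them, and put $n=\lcm(d,d')/\gcd(d,d')$. Then $\mean{\mu_F}$ is at most $1/2$ if $n=3$, at most $1/3$ if $n\in\{5,9,15\}$, and at most $1/4$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $F$ be a single string, with extreme indices $d$ and $2^jd$. By Lemma \ref{gap} and \eqref{overlap}, its mean gap is $1$ for $j=0$, at most $2/3$ for $j=1$, and at most $1/3$ for $j\ge3$. For $j=2$, split according as $v_2(c)$ is less than, equal to, or greater than $v_2(d)+1$. By \eqref{tails}, each range contributes $1/6$ to the mean of $\min\{P(d,c),P(4d,c)\}$. So the mean gap is $(2+\theta)/6$, where $\theta\in\{1,2,4\}$ is the multiplier in Lemma \ref{gap}.

Next let $F$ have two strings $F_{[n]}$ and $F_{[n']}$, labeled so that $v_\ell(n)<v_\ell(n')$ for some odd prime $\ell$. Bound $\mu_F$ by the gap of the first when $v_\ell(c)>v_\ell(n)$, and by that of the second otherwise. Independence, the single-string bound and \eqref{tails} give $\mean{\mu_F}\le2/(\ell+1)$. This proves (a) and (b).

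Part (c) follows from \eqref{overlap} unless $n=45$. In that case split $v_3(c)$ into three ranges and $v_5(c)$ into two. By \eqref{tails}, the six contributions to $\mean{P(d,c)}$ and $\mean{P(d',c)}$, suitably ordered, are
$$\tfrac1{72}(45,10,5,9,2,1)\qquad\text{and}\qquad\tfrac1{72}(1,2,9,5,10,45).$$
Choosing the smaller one in each range gives $\mean{\mu_F}\le16/72<1/4$.
\end{proof}

\section{Cusp analysis for general $m$}\label{sec:general}

From now on, $F=\prod f_d^{r_d}\ne1$ is $m$-convolutive. Equivalently,
\begin{equation}\label{basic}
\sum_{j=0}^{m-1}F(e^{2\pi ij/m}q)=mF(q^m)^m.
\end{equation}

\subsection{Exclusion of $m\ge4$}

\begin{theorem}\label{mle3}
We have $A_F(c)\ge0$ whenever $\gcd(c,m)>1$. There is a $c$ with $A_F(c)<0$, and it satisfies $L_F(c)^{m-1}=1/m$. Moreover, $w(F)=S(F)=0$ and $m\in\{2,3\}$.
\end{theorem}

\begin{proof}
For $x\in\mathbb Q/\mathbb Z$ with denominator $c$, put $o(x):=A_F(c)/c^2$. By \eqref{asymp} and \eqref{basic},
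$$o(mx)\ge\min_jo(x+j/m).$$
Starting from any $x_0$, we can therefore choose $x_1,x_2,\ldots$ with $mx_{n+1}=x_n$ and $o(x_{n+1})\le o(x_n)$. If the denominator of $x_0$ is not coprime to $m$, the denominators of the $x_n$ tend to infinity. Since $A_F$ is bounded, $o(x_n)\to0$, and hence $o(x_0)\ge0$.

Let $M(y)$ be the maximum of $|F|$ on $|q|=e^{-2\pi y}$. The maximum principle gives $M(1)>1$, and \eqref{basic} gives $M(y)\ge M(my)^m$. Thus $M(m^{-n})\ge M(1)^{m^n}$. If $A_F$ were nonnegative, $\widehat F$ would be a holomorphic modular form, and $M(y)$ would grow at most polynomially in $1/y$. So $A_F(c)<0$ for some $c$, necessarily coprime to $m$.

Take $\tau=1/c+iy$ in \eqref{basic}. The term $j=0$ grows exponentially in $1/y$. The other terms on the left grow at most polynomially, by the first assertion. Since $m/c$ also has denominator $c$, we get from \eqref{asymp} that
$$mL_F(c)^{m-1}e^{\pi(m^2-1)S(F)y/12}\Big(\frac{cy}{(cmy)^m}\Big)^{w(F)/2}=1+O(e^{-\delta/y}).$$
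This forces, in turn, $w(F)=0$, $mL_F(c)^{m-1}=1$ and $S(F)=0$.

Finally, $L_F(c)^2$ is rational, so $m^2$ is the $(m-1)$-st power of an integer. This fails for $m=4,5,6$ by inspection, and for $m\ge7$ because $1<m^2<2^{m-1}$.
\end{proof}

\subsection{The gap inequality}

Now let $m=p\in\{2,3\}$. Write
$$F(q)=\frac{K(q^p)}{h(q)}=\frac1{h(q)}\prod_{i=1}^IH_i(q^{p^i}),$$
where the indices of $h$ and of the $H_i$ are prime to $p$, and $I$ is as small as possible. As in \cite[Lemma~3.1]{CEFS2}, the factor $K(q^p)$ can be pulled through $U_p$, so that convolutivity reads
\begin{equation}\label{Kh}
\frac{K(q^p)^p}{K(q)}=h^p\,U_p(1/h).
\end{equation}
If $R(q)$ is the logarithm of the right-hand side, then $\log K(q)=-\sum_{i\ge0}p^iR(q^{p^i})$. Hence \emph{$F$ is determined by $h$}. In particular $h\ne1$, and if $h$ is a series in $q^d$, then so is $F$. We may therefore assume that \emph{$h$ is primitive}.

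The equations $w(F)=0$ and $v_p(L_F(c)^2)=-2/(p-1)$ from Theorem \ref{mle3} become
\begin{equation}\label{weights}
\sum_{i=1}^Iw(H_i)=w(h),\qquad\sum_{i=1}^Ii\,w(H_i)=\frac2{p-1}.
\end{equation}
So $I\ge1$. The definition of $A_F$ also gives
\begin{equation}\label{layer}
A_F(pc)-p^2A_F(c)=(p^2-1)A_h(c)\qquad(p\nmid c).
\end{equation}

We introduce the auxiliary functions
$$\Phi:=\frac{F(q^p)^p}{F(q)},\qquad t_j:=\frac{F(e^{2\pi ij/p}q)}{F(q)}.$$
Then $\Phi\ne1$ is an eta-product with $w(\Phi)=S(\Phi)=0$, and
\begin{equation}\label{Phi}
p\Phi=1+t_1+\cdots+t_{p-1}.
\end{equation}
For $p\nmid c$ and $\tau=1/c+iy$, equations \eqref{asymp} and \eqref{layer} show that
\begin{equation}\label{tj}
|t_j|\sim p^{w(h)/2}\,|z|^{(p^2-1)A_h(c)/(24p^2)}\qquad(1\le j<p).
\end{equation}

\begin{lemma}\label{ineq}
We have $w(h)\ge1$, and for every $c$ prime to $p$,
$$A_h(c)\le\frac{24p^2}{p^2-1}\,\mu_\Phi(c).$$
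\end{lemma}

\begin{proof}
If $I=1$, the first claim follows from \eqref{weights}. If $I\ge2$, then for $p\nmid c$,
$$A_F(p^Ic)-A_F(p^{I-1}c)=(p^I-p^{I-2})A_{H_I}(c),$$
and this is not identically zero. So $A_F$, which is nonnegative on the multiples of $p$, is positive on one of them. Since $\mean{A_F}=0$, the mean of $A_F$ over the $c$ prime to $p$ is negative. Averaging \eqref{layer} over these $c$ gives $w(h)>0$.

For the second claim we may assume $A_h(c)>0$. Then $p\Phi\to1$ at $1/c$, so \eqref{expansion} gives
\begin{equation}\label{beta}
p\Phi=1+\beta z^{\mu_\Phi(c)}+\cdots,\qquad\beta\ne0.
\end{equation}
Comparing this with \eqref{Phi} and \eqref{tj} proves the inequality.
\end{proof}

\section{Classification for $m=2$}\label{sec:two}

In this section $p=2$, $h=\prod f_d^{s_d}$ and $w=w(h)$.

\subsection{Constraints on $h$}

\begin{lemma}\label{twolemma}
For every odd $c$, either $A_h(c)=0$ or
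\begin{equation}\label{test}
A_h(c)=16\min_{r_d\ne0}P(d,c).
\end{equation}
We have $w\ge2$, and $w$ is even if $A_h(1)>0$ or $S(h)>0$. Finally,
\begin{equation}\label{large}
\mean{\mu_h}>w/8.
\end{equation}
\end{lemma}

\begin{proof}
Let $c$ be odd. Since $P(2d,c)=P(d,c)/2$, we have $A_\Phi(c)=0$. So $t_1=2\Phi-1$ is bounded at $1/c$, and \eqref{tj} gives $A_h(c)\ge0$.

If $d$ is the greatest index of a string of $F$, then $2d$ is the greatest index of the corresponding string of $\Phi$, with exponent $2r_d$. The exception in Lemma \ref{gap} does not occur for odd $c$. Hence $\mu_\Phi(c)=\frac12\min_{r_d\ne0}P(d,c)$.

Suppose that $A_h(c)>0$. In \eqref{beta} we then have $\beta=-2\sum r_d\zeta_{2d}$, summed over the indices attaining this minimum. As $2\Phi-1=t_1$, comparison with \eqref{tj} yields both \eqref{test} and
$$\Big|\sum r_d\zeta_{2d}\Big|^2=2^{w-2}.$$
Such a $c$ exists because $w\ge1$. The left-hand side is an algebraic integer, so $w\ge2$. If $c=1$, or if $c$ is divisible by the odd parts of all indices of $F$, then the values $P(d,c)$ are distinct. The sum then has a single term, so $r_d^2=2^{w-2}$ and $w$ is even.

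To prove \eqref{large}, we average $A_\Phi$. For odd $c$, we have $A_\Phi(c)=0$ and, by \eqref{layer},
$$A_\Phi(2c)=4A_F(c)-A_F(2c)=-3A_h(c).$$
Now let $4\mid c$. By \eqref{minus}, $t_1=\prod(f_d^2f_{4d}/f_{2d}^3)^{s_d}$. This eta-product has $w(t_1)=S(t_1)=A_{t_1}(c)=0$, and its gap is $\mu_h(c)$ by Lemma \ref{gap}. So the leading exponent of $1+t_1$ is $0$ or $\mu_h(c)$. Thus $A_\Phi(c)\le24\mu_h(c)$, and the inequality is strict for $c=N$ because $S(\Phi)=0$. The events $v_2(c)=1$ and $v_2(c)\ge2$ each have probability $1/6$. Therefore
$$0=\mean{A_\Phi}<\tfrac16(-3w)+\tfrac16\cdot24\mean{\mu_h},$$
which is \eqref{large}.
\end{proof}

We record the case $c=1$ of \eqref{test}. If $D$ is the greatest index of $F$, then
\begin{equation}\label{D}
A_h(1)\in\{0,16/D\}.
\end{equation}

\subsection{The remaining cases}

Since $F$ is determined by $h$, it suffices to show that $h$ is one of
\begin{equation}\label{hlist}
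f_1^4,\quad\frac{f_1^3}{f_3},\quad f_1^2,\quad f_1f_3,\quad\frac{f_3^3}{f_1},\quad\frac{f_1^2f_9}{f_3},\quad f_1f_{15},
\end{equation}
which are the products $h$ belonging to \eqref{list2}.

\begin{proof}[Proof of Theorem \ref{main} for $m=2$]
If $h$ has one index, then $h=f_1^w$. Here $2\le w<8$ by Lemma \ref{twolemma}, and $w\mid16$ by \eqref{D}. So $w=2$ or $4$.

If the indices are $1$ and $3$, then $w<4$ by \eqref{large} and Lemma \ref{meangap}(c). The two values $A_h(1)=s_1+s_3/3$ and $S(h)=s_1+3s_3$ are nonnegative and not both zero. Hence $w=2$, and $(s_1,s_3)$ is $(3,-1)$, $(1,1)$ or $(-1,3)$. All three appear in \eqref{hlist}.

In every other case, two of the indices have $\lcm/\gcd\ne3$. Then \eqref{large} and Lemma \ref{meangap}(c) show that $w=2$, and that $\lcm/\gcd\in\{3,5,9,15\}$ for every pair of distinct indices. By primitivity, all indices divide $45$.

\medskip
\noindent\textbf{(a) No index is divisible by $9$.} Some index is then divisible by $5$, and some index is not. Put
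$$\mathbf x=(3s_1+s_3,\ s_1+3s_3),\qquad\mathbf y=(3s_5+s_{15},\ s_5+3s_{15}).$$
The condition $A_h\ge0$ says that $5\mathbf x+\mathbf y$ and $\mathbf x+5\mathbf y$ have nonnegative coordinates. Adding the coordinates and using $w=2$ gives $s_5+s_{15}\in\{0,1,2\}$.

If $s_5+s_{15}=0$, then $\mathbf y=(2s_5,-2s_5)$ with $s_5\ne0$. The coordinates of $\mathbf x$ sum to $8$, and one of them is at least $10|s_5|$. The other coordinate of $5\mathbf x+\mathbf y$ is then at most $40-48|s_5|<0$, which is impossible. The value $s_5+s_{15}=2$ is excluded symmetrically.

So $s_1+s_3=s_5+s_{15}=1$, and the conditions become
$$-3\le5s_1+s_5\le9,\qquad-3\le s_1+5s_5\le9.$$
Thus $(s_1,s_5)$ lies in $\{0,1\}^2$ or equals $(2,-1)$ or $(-1,2)$. Apart from $f_1f_{15}$ and the imprimitive $f_3f_{15}$, there are four products to exclude.
\begin{itemize}
\item For $h=f_1f_5$, the value $A_h(1)=6/5$ contradicts \eqref{D}.
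\item For $h=f_1^2f_{15}^2/(f_3f_5)$, the value $A_h(1)=8/5$ gives $D=10$, although $15$ is an index of $F$.
\item For $h=f_3^2f_5^2/(f_1f_{15})$, we have $A_h(3)=24/5>16P(5,3)$, contrary to \eqref{test}.
\item For $h=f_3f_5$, the right-hand side of \eqref{Kh} is $1+q^4+\cdots$. So $8$ is an index of $F$, but $A_h(15)=8>16P(8,15)$.
\end{itemize}

\medskip
\noindent\textbf{(b) Some index is divisible by $9$.} No pair has $\lcm/\gcd=45$. So the set of indices either contains $\{1,9\}$ and lies in $\{1,3,9,15\}$, or is the image of such a set under $d\mapsto45/d$.

In the first situation, $A_h\ge0$ says that
$$3s_1-s_9\ge-\tfrac32\rho,\qquad3s_9-s_1\ge-\tfrac32\rho,\qquad s_1+s_9\le\tfrac32\rho$$
for both $\rho=2-\frac45s_{15}$ and $\rho=2+4s_{15}$. If $s_{15}\ne0$, one value of $\rho$ is at most $6/5$, so we may replace $\frac32\rho$ by $1$. The first two inequalities then give $s_1,s_9\ge0$, and the third contradicts $s_1s_9\ne0$. Hence $s_{15}=0$.

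The map $d\mapsto45/d$ preserves the condition $A_h\ge0$, because $P(45/d,45/c)=45P(d,c)/c^2$ for $c\mid45$. In the second situation all indices would therefore be multiples of $5$, contrary to primitivity.

With $\rho=2$, the solutions with $s_1s_9\ne0$ are $(s_1,s_9)=(2,1)$, $(1,1)$, $(-1,-1)$ and $(1,2)$. The first appears in \eqref{hlist}, and the others are excluded as follows.
\begin{itemize}
\item For $h=f_1f_9$, the value $A_h(1)=10/9$ contradicts \eqref{D}.
\item For $h=f_3^4/(f_1f_9)$, the value $A_h(1)=2/9$ gives $D=72$, but $A_h(3)=10>16P(72,3)$.
\item For $h=f_1f_9^2/f_3$, the right-hand side of \eqref{Kh} is $1-q^2+\cdots$. So $4$ is an index of $F$, but $A_h(9)=16>16P(4,9)$.
\end{itemize}
Only the products in \eqref{hlist} remain.
\end{proof}

\section{Classification for $m=3$}\label{sec:three}

In this section $p=3$ and $\omega=e^{2\pi i/3}$. We use the theta functions
$$\varphi(q)=\sum_{n\in\mathbb Z}q^{n^2}=\frac{f_2^5}{f_1^2f_4^2},\qquad\psi(q)=\sum_{n\ge0}q^{n(n+1)/2}=\frac{f_2^2}{f_1}.$$
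We also use Mersmann's theorem \cite{Mer}, of which a proof is published in \cite{Bha}: \textit{an eta-product $h$ with $w(h)=1$ and $A_h\ge0$ has the form $h_0(q^d)$, where $h_0$ belongs to an explicit list of fourteen products.} The members of that list with no index divisible by $3$ are $E(\pm q)$, $\varphi(\pm q)$ and $\psi(\pm q)$. For each of the last four, $A_{h_0}$ vanishes at one of $c=1,2,4$.

\subsection{Reduction to three indices}

\begin{lemma}\label{three}
We have $F(q)=H(q^3)/h(q)$, where $w(H)=w(h)=1$ and the indices of $H$ lie in a set $\{d,2d,4d\}$ with $3\nmid d$.
\end{lemma}

\begin{proof}
The strings of $H_I(q^{3^{I+1}})^3$ are strings of $\Phi$. So Lemmas \ref{gap} and \ref{ineq} give
\begin{equation}\label{top}
A_h(c)\le3^{2-I}\mu_{H_I}(c).
\end{equation}
Neither side depends on $v_3(c)$, so this holds for all $c$. Taking means gives $1\le w(h)\le3^{2-I}\mean{\mu_{H_I}}$, and hence $I\le2$ by Lemma \ref{meangap}(a).

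If $I=2$, then $w(h)=1$ and $H_2$ is a nontrivial power of some $E(\pm q^d)$. Thus $w(H_2)\ne0$, whereas \eqref{weights} gives $w(H_2)=0$. So $I=1$. With $H=H_1$, we get $w(H)=w(h)=1$ from \eqref{weights}, and $S(h)=3S(H)$ from $S(F)=0$.

If $\mean{\mu_H}\le1/3$, then equality holds in \eqref{top} for every $c$, and $A_h$ is everywhere positive. Mersmann's theorem gives $h=E(\pm q)$, since $h$ is primitive. But then $S(h)=1$ is not divisible by $3$. Hence $\mean{\mu_H}>1/3$, and Lemma \ref{meangap}(b) applies.
\end{proof}

\subsection{Modular relations for $G$ and $H$}

Put $G:=1/h$ and $B:=S(H)$. The \emph{class} of a term $q^n$ is the residue of $n$ modulo $3$. Write $G=X_0+X_1+X_2$, where $X_j$ collects the terms of class $j$.

\begin{lemma}
There is a permutation $(\lambda_0,\lambda_1,\lambda_2)$ of $(0,3,-3)$ such that
\begin{align}
X_0&=\frac{H(q^9)^3G(q^3)^3}{H(q^3)},\label{X0}\\
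X_0^3+X_1^3+X_2^3-3X_0X_1X_2&=\frac{G(q^3)^4}{G(q^9)},\label{norm}\\
G(q^9)+q^B(\lambda_0X_0+\lambda_1X_1+\lambda_2X_2)&=\frac{H(q)^3G(q^3)^3}{H(q^3)}.\label{dual}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{X0} restates \eqref{basic}. The left-hand side of \eqref{norm} equals $G(q)G(\omega q)G(\omega^2q)$, so \eqref{norm} follows from $E(q)E(\omega q)E(\omega^2q)=f_3^4/f_9$.

For \eqref{dual} we apply an Atkin--Lehner involution. Let $M$ be a common multiple of the indices of $G$ and $H$ with $3\nmid M$. Choose integers $k,l$ with $9k-lM=1$, and put $J=M\tau+1$ and $W=(9k\tau+l)/(9J)$. For $d\mid M$ and $j=\pm1$,
\begin{gather*}
dW=\mat k{ld}{M/d}9(9d\tau),\qquad 3dW=\mat{3k}{ld}{M/d}3(3d\tau),\\
9dW=\mat{9k}{ld}{M/d}1(d\tau),\\
d\big(W+\tfrac j3\big)=\mat{3k+jM}{d(l+M)/3+dj(k+1)}{3M/d}{3+jM}\Big(d\big(\tau-\tfrac j3\big)\Big).
\end{gather*}
These matrices lie in $\mathrm{SL}_2(\mathbb Z)$, and their automorphy factors are $9J$, $3J$, $J$ and $3J$, respectively.

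Now $F(q)=\widehat H(3\tau)\widehat G(\tau)$, where $\widehat H$ and $\widehat G$ have weights $1/2$ and $-1/2$. Replacing $\tau$ by $W$ in \eqref{basic} therefore gives
$$\widehat G(9\tau)+\sqrt3\Big(\epsilon\,\widehat G\big(\tau+\tfrac13\big)+\epsilon'\,\widehat G\big(\tau-\tfrac13\big)\Big)=C\,\frac{\widehat H(\tau)^3\widehat G(3\tau)^3}{\widehat H(3\tau)}$$
with roots of unity $\epsilon,\epsilon',C$. Since $S(G)=-3B$, this is \eqref{dual} with an extra factor $C$ on the right, and with
$$\lambda_j=\sqrt3\,(\epsilon_1\omega^j+\epsilon_2\omega^{-j})$$
for some roots of unity $\epsilon_1,\epsilon_2$. These three numbers lie on a line through $0$, and they satisfy $\sum\lambda_j=0$ and $\sum|\lambda_j|^2=18$.

The right-hand side has a term of nonzero class, at the least index of $H$. So some $\lambda_j/C$ is a nonzero rational number. It is $\sqrt3$ times an algebraic integer of modulus at most $2$, and thus equals $\pm3$. It follows that the three numbers $\lambda_j/C$ are $0,3,-3$ in some order. Comparing constant terms now gives $C(1+3n)=1$ for an integer $n$. Hence $C=1$.
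\end{proof}

Let $d$ be the least index of $H$, and replace $q$ by $q^{1/d}$. Then
$$H=f_1^uf_2^vf_4^{1-u-v},\qquad u\ne0,\qquad B=4-3u-2v.$$
The exponents of $G$ may now be fractions. Their denominators are prime to $3$, so their classes are still defined, and \eqref{X0}--\eqref{dual} remain valid after a possible exchange of $\lambda_1$ and $\lambda_2$.

\subsection{Determination of $H$}

\begin{lemma}\label{Hlemma}
Either $H=E(\pm q)$, or $H=h=\varphi(\pm q)$.
\end{lemma}

\begin{proof}
Let $k$ be such that $\lambda_k=0$. We have
\begin{equation}\label{cube}
H^3=1-3uq+\tfrac32(3u^2-3u-2v)q^2+\cdots.
\end{equation}

Suppose first that $B+k\not\equiv0\pmod3$. By \eqref{dual}, $H^3$ has no term of class $B+k$, and by \eqref{cube} this must be the class $2$. The coefficient of $q^2$ gives $v=3u(u-1)/2$. With this value,
$$q\frac{d}{dq}\log H^3=-3uq-9u^2q^2-12uq^3-(9u^2+12)q^4-18uq^5-\cdots,$$
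and the coefficient of $q^5$ in $H^3$ is $-\frac{27}{20}u(u^2-1)(9u^2+4)$. Hence $u=\pm1$ and $H=E(\pm q)$.

Suppose next that $B+k\equiv0\pmod3$. The class $0$ part of \eqref{dual} gives
$$\frac{G(q^3)}{G(q)^3}=\frac{U_3(H^3)}H.$$
Taking logarithms shows that $G$ is determined by $H$ and has integral exponents, say $G=\sum g_nq^n$. The coefficients of $q^3$ in \eqref{X0} and \eqref{norm} give
\begin{equation}\label{g3}
g_3=3g_1+u,\qquad3g_3+g_1^3-3g_1g_2=4g_1.
\end{equation}
In particular $g_1\ne0$. By \eqref{dual}, the series $q^B\sum\lambda_jX_j$ begins with $-3uq$. If $\lambda_0\ne0$, then $B=1$ and $u=\pm1$, which again means $H=E(\pm q)$.

If $\lambda_0=0$, then $B=0$ and $v=2-3u/2$. By \eqref{cube},
$$\lambda_1g_1=-3u,\qquad\lambda_2g_2=\tfrac12(9u^2-12),\qquad\lambda_1\lambda_2=-9.$$
So $g_1=\varepsilon u$ with $\varepsilon=\pm1$, and $3g_1g_2=\frac12u(9u^2-12)$. Now \eqref{g3} reduces to $(9-2\varepsilon)u^2=18+10\varepsilon$. Hence $u=\pm2$ and $H=\varphi(\mp q)$.

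The known examples $\varphi(\mp q^3)/\varphi(\mp q)$, which come from the first entry of \eqref{list3}, have these same $H$. As $H\ne E(\pm q)$, they too fall under the present case, in which $H$ determines $G$. Therefore $G=1/H$.
\end{proof}

\subsection{Determination of $G$}

It remains to treat $H=E(\sigma q)$ with $\sigma=\pm1$, for which $B=1$. We need the classical dissection \cite[eq.~(21.3.7)]{Hir}
$$f_1^3=a(q^3)f_3-3qf_9^3,\qquad a(q)=\sum_{i,j\in\mathbb Z}q^{i^2+ij+j^2}=1+6q+\cdots.$$
In view of \eqref{X0}, the three classes in \eqref{dual} give
$$\lambda_0=-3\sigma,\qquad\lambda_1X_1=0,\qquad G(q^9)+\lambda_2qX_2=a(\sigma q^3)G(q^3)^3.$$
If $\lambda_2=0$, the last equation gives $G=1-2\sigma q+\cdots$, while the second gives $X_1=0$. This is a contradiction. So $\lambda_2=3\sigma$, and
\begin{equation}\label{X2}
X_2=\frac{a(\sigma q^3)G(q^3)^3-G(q^9)}{3\sigma q}.
\end{equation}

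Let $\alpha$ be the least positive exponent in $G$, and let $g$ be its coefficient. Suppose that $\alpha<1$. Then
$$X_0=1+O(q^{3\alpha}),\qquad X_2=\sigma gq^{3\alpha-1}+\cdots.$$
Since $X_2$ is a part of $G-1$, we have $3\alpha-1\ge\alpha$, and equality requires $\sigma=1$. If $1/2<\alpha<1$, then $X_1=gq^\alpha+\cdots$. The left-hand side of \eqref{norm} is then $1-3\sigma g^2q^{4\alpha-1}+\cdots$, while the right-hand side is $1+O(q^{3\alpha})$. This is impossible, as $4\alpha-1<3\alpha$. Hence either $\alpha\ge1$, or $\alpha=1/2$ and $\sigma=1$.

\begin{lemma}\label{integral}
If $\alpha\ge1$, then $F(\sigma q)$ is the second, third or fourth entry of \eqref{list3}.
\end{lemma}

\begin{proof}
Let $r$ be the coefficient of $q$ in $G$, possibly zero. Up to terms with higher exponents,
$$X_0=1+(\sigma+3r)q^3,\qquad X_1=rq,\qquad X_2=(2+\sigma r)q^2.$$
The coefficient of $q^3$ in \eqref{norm} gives $(r^2-1)(r-3\sigma)=0$. The three entries in question, evaluated at $\sigma q$, have $H=E(\sigma q)$ and $r=-\sigma,\sigma,3\sigma$, respectively. Let $G^*=X_0^*+X_1^*+X_2^*$ belong to the one with the same $r$ as $G$. It also satisfies \eqref{X0}, \eqref{norm} and \eqref{X2}.

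Suppose that $G-G^*\ne0$, with least exponent $\nu>1$. By \eqref{X0} and \eqref{X2},
$$X_0-X_0^*=O(q^{3\nu}),\qquad X_2-X_2^*=O(q^{3\nu-1}).$$
So $\Delta:=X_1-X_1^*$ has least exponent $\nu$. Subtracting the two copies of \eqref{norm}, we find
\begin{equation}\label{Delta}
\big((X_1^*)^2-X_0^*X_2^*\big)\Delta+X_1^*\Delta^2=O(q^{3\nu}).
\end{equation}
The second term has least exponent $2\nu+1<3\nu$, and
$$(X_1^*)^2-X_0^*X_2^*=(r^2-\sigma r-2)q^2+\cdots.$$
If $r=\sigma$ or $3\sigma$, the first term of \eqref{Delta} has least exponent $\nu+2<2\nu+1$, a contradiction.

If $r=-\sigma$, then $G^*=1/\psi(\sigma q)$. The series $(X_1^*)^2-X_0^*X_2^*$ is the class $2$ part of
$$G^*(\omega q)G^*(\omega^2q)=\psi(\sigma q)\,\frac{G^*(q^3)^4}{G^*(q^9)}.$$
It vanishes because no triangular number is $2$ modulo $3$, and \eqref{Delta} again fails. Thus $G=G^*$. Since the original $h$ was primitive, the rescaling factor $d$ equals $1$.
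\end{proof}

\begin{lemma}\label{half}
If $\alpha=1/2$ and $\sigma=1$, then, in the original variable, $F(q)$ or $F(-q)$ is one of the last three entries of \eqref{list3}.
\end{lemma}

\begin{proof}
Replace $q$ by $q^2$, which exchanges the classes $1$ and $2$. Then $H=f_2$ and $G=1+rq+\cdots$ with $r\ne0$. Relation \eqref{norm} is unchanged, and
\begin{equation}\label{Y}
X_0=\frac{f_{18}^3}{f_6}\,G(q^3)^3,\qquad X_1=\frac{a(q^6)G(q^3)^3-G(q^9)}{3q^2}.
\end{equation}

We first show that $G$ has integral exponents. Suppose that $\kappa q^\nu$ is its first term with $\nu\notin\mathbb Z$, so that $\nu>1$. By \eqref{Y}, nonintegral exponents are at least $3\nu$ in $X_0$ and at least $3\nu-2$ in $X_1$. Hence $\kappa q^\nu$ lies in $X_2$. All exponents in $X_1$ and $X_2$ are at least $1$. So the only contribution to $q^{\nu+1}$ on either side of \eqref{norm} is $-3r\kappa$, from $-3X_0X_1X_2$. This is a contradiction. Thus $G=\sum g_nq^n$, and by primitivity we are back in the original variable.

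For $n\ge1$, the equations \eqref{Y} express $g_{3n}$ and $g_{3n+1}$ in terms of $g_1,\ldots,g_{n+1}$. For $n\ge0$, the coefficient of $q^{3n+3}$ in \eqref{norm} then expresses $3rg_{3n+2}$ in terms of earlier coefficients. Hence $G$ is determined by $r$. The first steps are
$$g_3=3r,\qquad g_2=\frac{r^2+5}3,\qquad g_4=\frac{4r^2+11}3,\qquad g_6=4r^2+6,$$
followed by
$$3g_6+3g_3^2+3r^2g_4+g_2^3-3(rg_2g_3+g_2g_4+rg_5)=4g_2+6r^2.$$
The last equation simplifies to
$$81rg_5=r^6+6r^4+543r^2-64.$$
Since $g_5$ is an integer, $r$ divides $64$.

Next we bound the primes in the indices of $h$. Let $h_{[n]}$ be a string of $h$, and let $\ell$ be a prime dividing $n$. Both $f_{18}^3$ and $h_{[n]}(q^3)^{-3}$ are strings of $\Phi$. So Lemmas \ref{gap} and \ref{ineq} give
$$A_h(c)\le\min\big\{3P(2,c),\ 9\mu_{h_{[n]}}(c)\big\}.$$
Use the first bound when $\ell\mid c$ and the second otherwise. As in the proof of Lemma \ref{meangap}, we obtain $1=\mean{A_h}\le12/(\ell+1)$. Hence every prime dividing an index of $h$ divides $770=2\cdot5\cdot7\cdot11$.

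Finally, we bound $r$ by inverting the cusp orders, as is done for holomorphic eta-quotients in \cite{RW}. The product $\Theta:=f_2^3G$ has $w(\Theta)=2$, and its exponent of $f_1$ is $-r$. By Theorem \ref{mle3}, $A_\Theta(c)=A_F(3c)\ge0$ for $3\nmid c$. The number $P(\ell^i,1)-\ell^{-2}P(\ell^i,\ell)$ equals $1-\ell^{-2}$ for $i=0$ and vanishes for $i\ge1$. With $\mob$ denoting the M\"obius function, it follows that
$$-r\prod_{\ell\mid770}(1-\ell^{-2})=\sum_{e\mid770}\frac{\mob(e)}{e^2}A_\Theta(e).$$
For $e\mid770$, the event that $v_\ell(c)=v_\ell(e)$ for all $\ell\mid770$ has probability at least $e^{-2}\prod_{\ell\mid770}\ell/(\ell+1)$. These events are disjoint, and $\mean{A_\Theta}=2$. Therefore
$$|r|\le2\prod_{\ell\mid770}\frac\ell{\ell-1}=\frac{77}{12}<8.$$

We conclude that $r\in\{\pm1,\pm2,\pm4\}$. The last three entries of \eqref{list3} have $H=f_2$ and $r=1,2,4$, and their images under $q\mapsto-q$ have $H=f_2$ and $r=-1,-2,-4$. Since $r$ determines $G$, the lemma follows.
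\end{proof}

Lemmas \ref{Hlemma}, \ref{integral} and \ref{half} settle the case $m=3$. Together with Theorem \ref{mle3} and Sect.~\ref{sec:two}, this proves Theorem \ref{main}.

\section{Conclusion}\label{sec:end}

Two comments are in order. First, the parametric identities of \cite{FS,CEFS2} account for all the products in Theorem \ref{main} except $f_6f_{10}/(f_1f_{15})$, which is called sporadic in \cite{CEFS2}. Our theorem shows that there is no second primitive example of this kind. It does not decide whether this product belongs to some other parametric family, although any such family can contain only finitely many primitive eta-products.

Second, finiteness depends on the restriction to eta-products. Specializing the parameters in \cite{FS,CEFS2} to roots of unity gives infinitely many convolutive products with cyclotomic coefficients. For such products, several roots of unity of the same order can occur at the same exponent, so the independence argument in Lemma \ref{gap} no longer applies. It is natural to ask whether all convolutive modular units lie in finitely many parametric families.

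\end{document}
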